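\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Cov}{Cov}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\Eh{E_{\mathrm{hit}}}
\def\Er{E_{\mathrm{ret}}}

\begin{document}
\title[Hitting and returning at the optimal speed]{Hitting and returning at the optimal speed for all alpha-mixing processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadi and Saussol proved an exponential limit law for hitting and return times in every $\alpha$-mixing process, with an error $O(\sqrt\eps)$ for the hitting time, where $\eps$ is the probability of an early hit plus a mixing coefficient. We show that the error is $O(\eps)$ for the hitting time, even in total variation, and $O(\eps\log(1/\eps))$ for the return time. Both orders are optimal.

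We then find, for every mixing rate, the optimal speed of convergence of the hitting time law of $n$-strings. It is $n^{-\gamma}$ when the mixing is polynomial with any exponent $\gamma>0$, and $\exp(-\Theta(n/\log n))$ when it is exponential.
\end{abstract}

\maketitle

\section{Introduction}

How long one has to wait for an event of small probability is an old question about stationary processes. If the process forgets its past, the waiting time should be nearly memoryless, hence nearly exponential. To use this approximation for a given string one needs to know its error, and how the error depends on the speed at which the past is forgotten.

Galves and Schmitt \cite{gs} obtained such an estimate for every cylinder $A$ of a $\psi$-mixing process, with an exponential law of parameter $\lambda(A)\mu(A)$. Sharp error terms are now known under $\psi$- and $\phi$-mixing \cite{aba04,av,aag}. The weaker $\alpha$-mixing condition was first treated under assumptions on the rate \cite{aba01,aba04,aba06}. Abadi and Saussol \cite{as} removed these assumptions. For a set $A$ depending on $n$ consecutive symbols, they bounded the distance between the distribution function of the hitting time $\tau_A$ and an exponential one by
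\begin{equation}\label{eq:old}
12\sqrt{2\mu(\tau_A\le n)+\alpha(n)}.
\end{equation}
They deduced the limit law of the return time by a compactness argument extending \cite{hlv}, and they proved that $\mu(\tau_A\le n)\to0$ for cylinders by an entropy argument. Neither argument gives a speed. Their later paper \cite{as16} deals with the almost sure convergence of $\lambda(A)$. As far as we know, \eqref{eq:old} has remained the best estimate in this generality.

Our main result gives the right order of the error. Write $\eps$ for the quantity under the root in \eqref{eq:old}.\\
a) For the hitting time the square root can be removed, and the bound holds in total variation. The parameter is defined by a single equation, and for every set it does as well as the best parameter, up to a numerical factor.\\
b) For the return time the error is $O(\eps\log(1/\eps))$. The logarithm is needed, even for cylinders over a finite alphabet. Thus the two limit laws, although equivalent, need not be reached at the same speed.\\
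c) If $\alpha(g)\le a(g)$, the hitting time error is $O(\delta)$ for all cylinders whose rank exceeds a constant times
\[
L(\delta)=\sum_{g\colon a(g)>\delta}\frac{\log\delta}{\log a(g)}.
\]
This rank is optimal up to a constant factor, for every rate $a$ and every $\delta$. No regularity of $a$ is assumed.

The proofs of a) and b) replace the block decomposition of \cite{gs,as} by a study of two variables: the time elapsed since the last visit and the time until the next one. They are almost independent. For a) this yields a linear recursion for the law of $\tau_A$. The result is a stability theorem for the lack of memory property; see \cite{azv} for classical theorems of that type and \cite{hsv} for a related criterion in dynamics. For b) we have to pass from rectangles to a triangle. Both the logarithm and our example come from the behaviour of the triangular truncation of matrices \cite{kp}.

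The upper bound in c) halves the cylinder repeatedly, as in the Cantor set construction of Merlev\`ede, Peligrad and Rio \cite{mpr}. The lower bound uses tilings with signed weights. We prove that they define a positive measure by an induction of the kind used for the Lov\'asz local lemma and for polymer models \cite{ss}.

\section{Statement of the results}

Let $\mu$ be a probability measure on $\Sigma=\A^\ZZ$, invariant under the shift $T$, where the alphabet $\A$ is finite or countable. One-sided processes are covered by passing to the natural extension. We call $\mu$ nontrivial if it is not a Dirac mass. The coordinates from $m$ to $n$ generate the $\sigma$-algebra $\F_m^n$, and the atoms of $\F_0^{n-1}$ are the cylinders of rank $n$. For two $\sigma$-algebras, and likewise for two random variables, put
\[
\alpha(\mathcal G,\mathcal H)=\sup_{B\in\mathcal G,\,C\in\mathcal H}|\mu(B\cap C)-\mu(B)\mu(C)|.
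\]
The system is $\alpha$-mixing if $\alpha(g)=\alpha(\F_{-\infty}^0,\F_g^\infty)$ tends to zero. It is then ergodic.

Target sets always have positive measure. We say that $x$ visits $A$ at time $k$ if $T^kx\in A$, and $\tau_A(x)$ is the first such $k\ge1$. For $\lambda>0$ the two errors are
\[
\begin{split}
\Eh(A,\lambda)&=\sup_{t\ge0}\left|\mu(\lambda\mu(A)\tau_A>t)-e^{-t}\right|,\\
\Er(A,\lambda)&=\sup_{t>0}\ t\left|\lambda^{-1}\mu(\lambda\mu(A)\tau_A>t\,|\,A)-e^{-t}\right|.
\end{split}
\]
The weight $t$ accounts for the mass that the return time may have near zero. Without it, the supremum over $t\ge s$ is at most $\Er(A,\lambda)/s$. For $A\in\F_0^{n-1}$ let
\[
\eps(A)=\inf_{g\ge1}\{\mu(\tau_A\le n+g)+\alpha(g)\}\le 2\mu(\tau_A\le n)+\alpha(n).
\]

\begin{theorem}\label{thm:main}
Let $(\Sigma,T,\mu)$ be $\alpha$-mixing, $A\in\F_0^{n-1}$ and $\eps=\eps(A)$. Let $\theta\in(0,1]$ be the solution of
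\[
\int(1+\theta)^{-\tau_A}\,d\mu=\frac12,
\]
and put $\lambda(A)=\theta/\mu(A)$. Then:
\begin{itemize}
\item the hitting time satisfies
\[
\sup_{B\subset\{1,2,\ldots\}}\Big|\mu(\tau_A\in B)-\sum_{k\in B}\theta(1-\theta)^{k-1}\Big|\le6\eps,
\qquad \Eh(A,\lambda(A))\le8\eps;
\]
\item the return time satisfies $\Er(A,\lambda(A))\le4\eps\log_2(256/\eps)$;
\item $\lambda(A)\le2$ and $1/\lambda(A)\ge1-5\sqrt\eps$.
\end{itemize}
\end{theorem}

The three assertions of \cite[Theorem 1]{as} follow, because $\eps(A_n)\to0$ when $A_n\in\F_0^{n-1}$ and $\mu(\tau_{A_n}\le n)\to0$.

A \emph{rate} is a non-increasing sequence $a(g)\in(0,1/2]$, $g\ge1$, which tends to zero. We associate with it
\[
\omega(g)=\log\frac1{a(g)},\qquad G(\delta)=\card\{g\colon a(g)>\delta\},\qquad
L(\delta)=\sum_{g=1}^{G(\delta)}\frac{\log(1/\delta)}{\omega(g)}.
\]
Note that $L(\delta)\ge G(\delta)\ge1$ for $0<\delta<a(1)$.

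\begin{theorem}\label{thm:speed}
Let $a$ be any rate.
\begin{itemize}
\item If $\mu$ is nontrivial and $\alpha\le a$, there is a constant $C=C(\mu,a)$ such that, for $0<\delta<a(1)$, every cylinder $A$ of rank $n\ge CL(\delta)$ has $\eps(A)\le21\delta$. Hence, with absolute implied constants,
\[
\Eh(A,\lambda(A))=O(\delta),\qquad \Er(A,\lambda(A))=O(\delta\log(1/\delta)).
\]
\item There is a nontrivial binary process with $\alpha\le a$ such that, for $0<\delta<a(1)$ and $1\le n\le cL(\delta)$, the cylinder $A=[0^n]$ satisfies
\[
\Eh(A,\lambda)\ge\delta/32,\qquad \Er(A,\lambda)\ge\delta/32
\]
for every $\lambda>0$. Here $c>0$ is an absolute constant.
\end{itemize}
\end{theorem}

For the return time a factor $\log(1/\delta)$ separates the two bounds. We shall see that it can be removed for polynomial rates. In general it cannot.

\begin{theorem}\label{thm:log}
For each $\gamma>0$ there are a constant $c>0$ and a process on three letters with $\alpha(g)=O((\log g)^{-\gamma})$ such that, for all large $n$, some cylinder $A_n$ of rank $n$ satisfies
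\[
\inf_{\lambda>0}\Er(A_n,\lambda)\ge c\,(\log n)^{-\gamma}\log\log n.
\]
\end{theorem}

We use three standard facts.
\begin{itemize}
\item[(F1)] The covariance of a $\mathcal G$-measurable and an $\mathcal H$-measurable function is bounded in modulus by $\alpha(\mathcal G,\mathcal H)$ if they take values in $[0,1]$, and by $4\alpha(\mathcal G,\mathcal H)$ if they take values in $[-1,1]$.
\item[(F2)] Changing an event on a set of measure $b$ changes its covariance with any other event by at most $b$.
\item[(F3)] If the $\sigma$-algebras $\mathcal G_j\vee\mathcal H_j$, $j\in\NN$, are independent, then $\alpha(\bigvee\mathcal G_j,\bigvee\mathcal H_j)\le\sum\alpha(\mathcal G_j,\mathcal H_j)$; see \cite[Section 5]{bra}.
\end{itemize}

\section{How fast early occurrences become unlikely}

We begin with what the theorems give for the usual rates. In the first three examples the upper bounds hold for every nontrivial process with the given rate, uniformly over the cylinders of rank $n$. A bound is called \emph{attained} if some finite alphabet process with that rate has errors of the same order for all large $n$, whatever the normalization.

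\begin{example}
Let $\alpha(g)=O((\log g)^{-\gamma})$. Here $L(\delta)\asymp G(\delta)$, so $\eps(A)=O((\log n)^{-\gamma})$ and
\[
\Eh=O((\log n)^{-\gamma}),\qquad \Er=O((\log n)^{-\gamma}\log\log n).
\]
These bounds are attained, by Theorems~\ref{thm:speed} and~\ref{thm:log}. In particular the order $\eps\log(1/\eps)$ in Theorem~\ref{thm:main} is optimal.
\end{example}

\begin{example}\label{ex:poly}
Let $\alpha(g)=O(g^{-\gamma})$ with any $\gamma>0$. Again $L(\delta)\asymp G(\delta)$, so $\mu(\tau_A\le n)$ and $\eps(A)$ are $O(n^{-\gamma})$ by Proposition~\ref{pro:early}. We get
\[
\Eh=O(n^{-\gamma}),\qquad \Er=O(n^{-\gamma}).
\]
For the second bound, apply Proposition~\ref{pro:nolog} with $g=\lceil n^{1+\gamma/2}\rceil$ and $\delta$ a large multiple of $n^{-\gamma}$. Both bounds are attained. In particular the linear bound for $\Eh$ in Theorem~\ref{thm:main} is optimal.
\end{example}

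\begin{example}
If $\alpha(g)=O(\exp(-bg^\gamma))$ with $b>0$ and $0<\gamma<1$, then $L(e^{-y})\asymp y^{1/\gamma}$ and both errors are $O(\exp(-cn^\gamma))$. If $\gamma=1$, then $L(e^{-y})\asymp y\log y$ and both errors are $O(\exp(-cn/\log n))$. These bounds are attained up to the value of $c$. A rate $a$ guarantees exponentially small errors if and only if $\sum_g1/\omega(g)<\infty$.
\end{example}

\begin{example}
The upper bounds of Example~\ref{ex:poly} remain valid for all unions of at most $\exp(cn/\log n)$ cylinders of rank $n$, if $c>0$ is small enough.
\end{example}

The next proposition contains the first part of Theorem~\ref{thm:speed}.

\begin{proposition}\label{pro:early}
Let $\mu$ be nontrivial and let $a$ be a rate with $\alpha\le a$. There is a constant $C$ such that, if $0<\delta<a(1)$ and $A$ is a union of at most $\kappa$ cylinders of rank
\[
n\ge C\big(L(\delta)+\log\kappa\,\log(1/\delta)\big),
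\]
then $\mu(\tau_A\le n)\le10\delta$ and $\eps(A)\le21\delta$.
\end{proposition}

\begin{proof}
Let $M(t)$ be the supremum of $\mu(\tau_A\le n)$ over all $n\ge t$ and all unions $A$ of at most $\kappa$ cylinders of rank $n$. We claim that, for $t\ge1$ and integers $g\ge1$, $k\ge5$,
\begin{equation}\label{eq:halve}
M\Big(\frac{2(t+g)}{1-1/k}\Big)\le k\big(M(t)^2+\alpha(g)\big).
\end{equation}
Take such a union $A$ of rank $N$, with $N(1-1/k)\ge2(t+g)$. Put $w=\lceil N/k\rceil$ and $n=\lceil(N-w-g+1)/2\rceil$. Then $2n\ge N(1-1/k)-g$. This gives $n\ge t$ and $n\ge N(1-1/k)/4\ge N/k$, so $n\ge w$. If $\tau_A\le w$, one of the prefixes of length $n$ of the words of $A$ starts in $[1,w]$, and one of their suffixes of length $n$ starts in $[N-n+1,N-n+w]$. Each of these events has measure at most $M(t)$. They belong to $\F_1^{w+n-1}$ and $\F_{N-n+1}^\infty$, and $N-2n-w+2\ge g$. Since $\mu(\tau_A\le N)\le k\mu(\tau_A\le w)$, the claim follows.

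To start an iteration we use \cite[Proposition 6]{as}: in an ergodic process of entropy $h$, if $\limsup n^{-1}\log\kappa_n<h$, then $\mu(\tau_A\le n)\to0$ uniformly over unions of at most $\kappa_n$ cylinders of rank $n$. Apply it to the binary process which records the occurrences of one letter of measure in $(0,1)$. This process is nontrivial and has a trivial tail, so its entropy $h$ is positive, and we take $\kappa_n=\lfloor e^{nh/2}\rfloor$. Each of our cylinders lies in one of its cylinders. Setting $u_i=2^{-i-5}\exp(-2^i)$, we obtain $M(t_0)\le u_0$ with $t_0=C_0(1+\log\kappa)$ and $C_0=C_0(\mu)\ge1$.

Put
\[
g_i=1+G(u_i^2),\qquad k_i=2^{i+3},\qquad t_{i+1}=\frac{2(t_i+g_i)}{1-1/k_i}.
\]
As $\alpha(g_i)\le u_i^2$ and $2k_iu_i^2=u_{i+1}$, inequality \eqref{eq:halve} gives $M(t_i)\le u_i$ for all $i$. Let $j$ be the first index with $u_j^2\le\delta$. Then $2^j\le2\log(1/\delta)$. If $a(g)>u_i^2$ then $\omega(g)<9\cdot2^i$, so exchanging the order of summation gives
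\[
\sum_{i<j}2^{-i}g_i\le2+\sum_{g\le G(\delta)}\frac{18}{\omega(g)}.
\]
Since $\prod_i(1-1/k_i)\ge3/4$, it follows that
\[
t_j\le\frac43\,2^j\Big(t_0+\sum_{i<j}2^{-i}g_i\Big)\le\frac83(t_0+2)\log\frac1\delta+48L(\delta).
\]
Use \eqref{eq:halve} once more, with $t=t_j$, $k=5$ and $g=1+G(\delta)\le2L(\delta)$. For $n\ge\frac52(t_j+g)$ we find $\mu(\tau_A\le n)\le10\delta$, and also $\alpha(n)\le\delta$. This proves the proposition, because $\log(1/\delta)\le\omega(1)L(\delta)$.
\end{proof}

\section{Proof of the main theorem}

Fix $A\in\F_0^{n-1}$ and write $\eps=\eps(A)$, so that $\mu(A)\le\eps\le1$. Let
\[
V=\tau_A,\qquad U(x)=\min\{k\ge1\colon T^{1-k}x\in A\}.
\]
Both are almost surely finite. Put $H(k)=\mu(V>k)$ and $p(k)=\mu(V=k)$. The event $\{U>i,V>j\}$ says that $i+j$ consecutive times contain no visit, so its measure is $H(i+j)$. Thus $U$ also has law $p$, and
\begin{equation}\label{eq:joint}
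\mu(U=i,V>j)=p(i+j)\qquad(i\ge1,\ j\ge0).
\end{equation}
In particular $p(j+1)=\mu(A\cap\{\tau_A>j\})$, so $p$ is non-increasing and bounded by $\mu(A)$.

\begin{lemma}\label{lem:UV}
We have $\alpha(U,V)\le\eps$.
\end{lemma}

\begin{proof}
Let $m=n+g$. The variable $U$ is $\F_{-\infty}^{n-1}$-measurable. The variable $m+V\circ T^m$ is $\F_{m+1}^\infty$-measurable and equals $V$ outside $\{\tau_A\le m\}$. Now use (F2) and minimize over $g$.
\end{proof}

The second lemma takes us from rectangles to triangles.

\begin{lemma}\label{lem:triangle}
Let $S$ be an integer valued random variable whose atoms have mass at most $\delta\in(0,1]$, and let $W$ take values in $\ZZ\cup\{+\infty\}$. If $S^*$ and $W^*$ are independent and have the laws of $S$ and $W$, then
\[
|\PP(S>W)-\PP(S^*>W^*)|\le4\alpha(S,W)\log_2(4/\delta)+2\delta.
\]
\end{lemma}

\begin{proof}
Call a set \emph{diagonal} if it is a finite union $\bigcup_lB_l\times C_l$ in which the $B_l$ are disjoint and the $C_l$ are disjoint. The difference between the masses given to it by $(S,W)$ and by $(S^*,W^*)$ is the average, over independent uniform signs $\sigma_l$, of
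\[
\Cov\Big(\sum_l\sigma_l1_{B_l}(S),\sum_l\sigma_l1_{C_l}(W)\Big).
\]
By (F1) its modulus is at most $4\alpha(S,W)$.

Let $J=\lceil\log_2(1/\delta)\rceil$ and $f(s)=\min\{\lfloor2^J\PP(S<s)\rfloor,2^J-1\}$. The function $f$ is non-decreasing, so
\[
\{f(s)>f(w)\}\subset\{s>w\}\subset\{f(s)\ge f(w)\}.
\]
Split the first set according to the first binary digit at which $f(s)$ and $f(w)$ differ. This writes it as a disjoint union of $J$ diagonal sets. The last set contains one more diagonal set, namely $\{f(s)=f(w)\}$. Its mass under $(S^*,W^*)$ is at most $2\delta$, because each value of $f(S)$ has probability at most $2^{-J}+\delta$. Finally $J+1\le\log_2(4/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integral defining $\theta$ is continuous and strictly decreasing in $\theta$. It equals $1$ at $0$ and is at most $1/2$ at $1$, so $\theta$ is well defined. Let $z=1/(1+\theta)$ and $q(k)=\theta(1-\theta)^{k-1}$. From $1/2=\sum_jz^jp(j)\le\mu(A)/\theta$ we get $\lambda(A)\le2$ and $\theta\le2\eps$.

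We first compare the geometric and exponential laws. If $j=\lfloor t/\theta\rfloor$, then
\[
0\le e^{-j\theta}-e^{-t}\le\theta e^{-j\theta},\qquad
0\le e^{-j\theta}-(1-\theta)^j\le\tfrac12j\theta^2e^{-(j-1)\theta}.
\]
As $(y+1)e^{-y}\le1$ and $(y+1)(y+2)e^{-y}\le4$ for $y\ge0$, these imply
\begin{equation}\label{eq:disc}
|(1-\theta)^j-e^{-t}|\le\theta,\qquad t\,|(1-\theta)^j-e^{-t}|\le2\theta.
\end{equation}

$\bullet$ Let $d(k)=\Cov(1_{\{U=k\}},z^V)$. By Lemma~\ref{lem:UV} and (F1), $|\sum_{k\in B}d(k)|\le\eps$ for every $B$. Hence $\sum_k|d(k)|\le2\eps$. Put $K(k)=\sum_{j\ge1}z^jp(k+j)$, so that $K(0)=1/2$. The definition of $K$ and \eqref{eq:joint} give respectively
\[
K(k)=(1+\theta)K(k-1)-p(k),\qquad d(k)=K(k-1)-K(k)-\tfrac12p(k).
\]
These equations are equivalent to
\[
p(k)=2\theta K(k-1)+2d(k),\qquad K(k)=(1-\theta)K(k-1)-2d(k).
\]
Solving the second and substituting in the first, we obtain
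\[
p(k)=q(k)+2d(k)-4\sum_{1\le i<k}q(k-i)d(i).
\]
Therefore $\sum_k|p(k)-q(k)|\le6\sum_k|d(k)|\le12\eps$, which is the total variation bound. With \eqref{eq:disc} it gives $\Eh\le6\eps+\theta\le8\eps$.

$\bullet$ Summing \eqref{eq:joint} over the pairs with $i+j=k$ yields
\[
\mu(U+V>k)=kp(k)+H(k).
\]
The same identity holds for two independent variables of law $q$, with $q(k)$ and $(1-\theta)^k$ on the right. We compare the left sides in two steps. Lemma~\ref{lem:triangle}, with $S=U$, $W=k-V$ and $\delta=\eps$, replaces the law of $(U,V)$ by $p\otimes p$. Replacing this by $q\otimes q$ costs at most $12\eps$. Since $|H(k)-(1-\theta)^k|\le6\eps$, we get
\[
k|p(k)-q(k)|\le4\eps\log_2(4/\eps)+20\eps.
\]
For $k=\lfloor t/\theta\rfloor+1$ we have $\lambda(A)^{-1}\mu(\theta\tau_A>t|A)=p(k)/\theta$ and $t<k\theta$. So \eqref{eq:disc} gives
\begin{equation}\label{eq:retp}
\Er(A,\lambda(A))\le\sup_kk|p(k)-q(k)|+4\eps,
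\end{equation}
and the second assertion follows.

$\bullet$ Take $k=\lceil2\sqrt\eps/\theta\rceil$. Then $y=k\theta$ lies in $[2\sqrt\eps,4\sqrt\eps]$, and
\[
y/\lambda(A)=k\mu(A)\ge\mu(\tau_A\le k)\ge y-y^2/2-6\eps.
\]
Dividing by $y$ completes the proof.
\end{proof}

\begin{remark}
The first step identifies the order of the error for any set in any invertible ergodic system. Let $\rho=\sup_{B,j}|\Cov(1_{\{U\in B\}},1_{\{V>j\}})|$. Since $z^V$ is a monotone function of $V$ with values in $[0,1]$, the proof shows that $d_{TV}(p,q)\le6\rho$. Conversely, the covariance equals $p(B+j)-p(B)H(j)$, an expression which vanishes for geometric laws. Hence $\rho\le3d_{TV}(p,q')$ for every geometric law $q'$. In particular no other parameter improves on $\theta$ by more than a factor $18$.
\end{remark}

The logarithm disappears if $\alpha$ keeps decreasing on times which are still short compared with $\tau_A$.

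\begin{proposition}\label{pro:nolog}
In the setting of Theorem~\ref{thm:main}, let $\eps\le\delta\le1$. Suppose that some $g\ge1$ satisfies
\[
\mu(\tau_A\le n+g)\le\sqrt\delta\qquad\text{and}\qquad\alpha(g)\log_2(4/\delta)\le\delta.
\]
Then $\Er(A,\lambda(A))=O(\delta)$, with an absolute constant.
\end{proposition}

\begin{proof}
By \eqref{eq:retp} it suffices to show that $k|p(k)-q(k)|=O(\delta)$. Let $m=n+g$, $B=\{\tau_A\le m\}$ and $b=\mu(B)$.

Suppose that $k\le2m$. Then $b'=1-(1-\theta)^k\le2b+6\delta$. By monotonicity $H(k)-H(2k)\le kp(k)\le1-H(k)$, so $kp(k)=b'+O(\delta)$. The same holds for $kq(k)$.

Suppose now that $k>2m$, and let
\[
F=\{U+V\circ T^m>k-m\},\qquad F'=\{U\circ T^{-m}+V\circ T^{2m}>k-3m\}.
\]
By \eqref{eq:joint},
\[
\mu(F\setminus B)=\mu(U+V>k,V>m)=(k-m)p(k)+H(k).
\]
The events $F\cap B$ and $F'\cap B$ can differ only if there is a visit in $[1,m]$ and another in one of the two adjacent intervals of length $m$. By Lemma~\ref{lem:UV} this has measure at most $2(b^2+\eps)\le4\delta$.

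Write $\Phi(l)=(p\otimes p)\{(u,v)\colon u+v>l\}$. Lemma~\ref{lem:triangle} gives $\mu(F)=\Phi(k-m)+O(\delta)$. Apply it again with $S=U\circ T^{-m}$, and with $W$ equal to $k-3m-V\circ T^{2m}$ on $B$ and to $+\infty$ elsewhere. Then separate $B$ from $V\circ T^{2m}$ by (F1). In all these steps the relevant mixing coefficient is at most $\alpha(g)$. We obtain $\mu(F'\cap B)=b\Phi(k-3m)+O(\delta)$, hence
\[
(k-m)p(k)=\Phi(k-m)-b\Phi(k-3m)-H(k)+O(\delta).
\]
The same computation applies to independent visits of probability $\theta$, for which $p$ becomes $q$. By Theorem~\ref{thm:main}, this changes $b$, $\Phi$ and $H$ by $O(\delta)$. Subtract the two relations and use $k\le2(k-m)$.
\end{proof}

\section{Hitting and returning: the logarithm is needed}

We prove Theorem~\ref{thm:log} by superposing renewal processes. The gap law of each is geometric up to a perturbation whose Fourier transform is much smaller than its partial sums.

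Let $\eta>0$ be small, and let $N$, $\eta N$ and $d=\sqrt\eta N$ be positive integers. For $l\ge1$ put $q(l)=N^{-1}(1-1/N)^{l-1}$ and $f=q+h$, where
\[
h(l)=\frac{\eta}{32(l-N)}\quad\text{if }\eta N\le|l-N|<N,\qquad h(l)=0\quad\text{otherwise}.
\]
We have $\sum h(l)=0$ and $|h|\le q/2$. Thus $f$ is a probability law whose hazard rate lies between $1/(3N)$ and $3/N$. Its mean is $\bar N=N(1+O(\eta))$. For a sequence $\psi$ write
\[
\nabla\psi=2\psi(N)-\psi(N-d)-\psi(N+d).
\]

\begin{lemma}\label{lem:renewal}
The stationary renewal process with gap law $f$ has $\alpha(1)=O(\eta)$ and $\alpha(g)\le e^{-g/(3N)}$. Let $\pi(k)$ be the probability of a renewal at $0$ and none in $[1,k]$. If $\eta$ is small enough, then $\nabla\pi\ge c\,\eta\log(1/\eta)/N$. The constants are absolute.
\end{lemma}

\begin{proof}
Define $U$ and $V$ as before, with renewals as visits. Then
\[
\PP(U=i,V=j)=\frac{f(i+j-1)}{\bar N}=\frac{N}{\bar N}\,q(i)q(j)+\frac{h(i+j-1)}{\bar N}.
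\]
The partial sums of $\sum_l\sin(lt)/l$ are uniformly bounded, so the Fourier transform of $h$ is $O(\eta)$ uniformly. Only $i,j\le2N$ contribute to the last term. By Parseval's identity, its sum over any product set $B\times C$ is $O(\eta)$. Hence $\alpha(U,V)=O(\eta)$. Given $(U,V)$, the past and the future are independent, with laws depending only on $U$ and only on $V$ respectively. So $\alpha(1)=O(\eta)$ by (F1).

Two copies with different pasts can be made to renew together with probability at least $1/(3N)$ at each step. This coupling gives the bound on $\alpha(g)$.

Finally, $\bar N\pi(k)=(1-1/N)^k+\sum_{l>k}h(l)$. The contribution of the first term to $\bar N\nabla\pi$ is $O(d^2/N^2)=O(\eta)$. That of the second is at least $\frac\eta{32}\sum_{\eta N\le l\le d}1/l\ge\frac{\eta}{64}\log(1/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
For $j\ge j_0$, with $j_0$ large, take independent renewal processes as above with
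\[
m_j=2^{4^j},\qquad N_j=m_j^2,\qquad\eta_j=4^{-\lceil\gamma j\rceil}.
\]
Let $W_j$ be the word of length $m_j$ made of a $1$, then $j$ letters $2$, then a $1$, then zeros. Write a copy of $W_j$ starting at each renewal of level $j$. Each site is covered by finitely many copies, since $\sum m_j/N_j<\infty$. It takes its letter from the copy of highest level, and among those from the one starting last. Uncovered sites get the letter $0$.

The letter at site $i$ is a function of $(\xi_i^j)_j$, where $\xi_i^j$ records the renewals of level $j$ in $(i-m_j,i]$. By Lemma~\ref{lem:renewal} and (F2), the mixing coefficients of $\xi^j$ are $O(\eta_j+m_j/N_j)=O(\eta_j)$ at all gaps. At gaps $g\ge N_j^2$ they are at most $\exp(-\sqrt g/6)$. By (F3),
\[
\alpha(g)\le ge^{-\sqrt g/6}+\sum_{j\colon N_j^2>g}O(\eta_j)=O((\log g)^{-\gamma}).
\]

For $m_{j-1}<n\le m_j$, let $A_n$ be the cylinder given by the first $n$ letters of $W_j$. Write $N=N_j$ and $\pi_n(k)=\mu(A_n\cap\{\tau_{A_n}>k\})$. We compare $\pi_n$ with the function $\pi$ of level $j$. With probability $1-O(N^{-2})$, no copy of level above $j$ meets $[0,3N]$. Suppose that this is so. No word $W_i$ begins or ends with $2$, so adjacent letters $2$ always come from the same copy. Hence every visit to $A_n$ in $[0,2N]$ is a renewal of level $j$. Conversely, such a renewal is a visit unless the next one follows within $m_j$ steps. By the bound on the hazard rate, the probability of a renewal at $0$ together with two renewals that close in $[0,3N]$ is $O(m_j/N^2)$. Therefore $\pi_n(k)=\pi(k)+O(N^{-3/2})$ for $k\le2N$, and for large $j$
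\[
\nabla\pi_n\ge c'\eta_j\log(1/\eta_j)/N.
\]

Now let $\lambda>0$ and $\theta=\lambda\mu(A_n)$. Taking $t=\theta k$ in the definition of $\Er$ gives $k|\pi_n(k)-\theta e^{-\theta k}|\le\Er(A_n,\lambda)$. The function $k\mapsto\theta e^{-\theta k}$ is convex, so $\nabla\pi_n\le8\Er(A_n,\lambda)/N$. The theorem follows because $\eta_j\asymp(\log n)^{-\gamma}$.
\end{proof}

\section{Long runs: the speed cannot be improved}

At $t=\lambda\mu(A)$, the expressions inside the moduli defining $\Eh$ and $\Er$ (the latter with its weight $t$) have jumps of sizes $\mu(A)$ and $\mu(A\cap T^{-1}A)$. Each error is at least half the corresponding jump. Lower bounds in terms of $\mu(A)$ already appear in \cite{aba01}. For $A=[0^n]$ both jumps are at least $\mu([0^{n+1}])$. The second part of Theorem~\ref{thm:speed} therefore follows from the next statement, with $c=c_0/2$.

\begin{proposition}\label{pro:runs}
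There is an absolute constant $c_0>0$ with the following property. For every rate $a$, some nontrivial stationary binary process with $\alpha\le a$ satisfies $\mu([0^m])\ge\delta/16$ whenever $0<\delta<a(1)$ and $1\le m\le c_0L(\delta)$.
\end{proposition}

We shall raise the probability of long runs of zeros at a sequence of scales $g_k$. The perturbation made at scale $g_k$ is invisible across gaps longer than $4g_k$. After it, a long run costs only a factor $e^{-1/s_k}$ per site.

\subsection*{The scales}
For $i\ge0$ let $G_i=\card\{g\ge1\colon\omega(4g)\le2^i\}$. Start with $i_0=0$ and $g_0=\omega_0=s_0=1$. For $k\ge1$ let $i_k$ be the least $i\ge0$ with $G_i\ge16g_{k-1}$, and put
\[
g_k=G_{i_k},\qquad\omega_k=2^{i_k},\qquad s_k=s_{k-1}+\frac{g_k}{256\,\omega_k},\qquad y_k=\frac{g_k}{s_{k-1}}.
\]
For $k\ge1$ we have $\omega_{k+1}\ge2\omega_k$ and $e^{-\omega_k}\le a(4g_k)$.

Call the level $k$ \emph{fresh} if $k=0$ or $y_k\ge16\omega_k$, and \emph{ordinary} otherwise. A \emph{group} consists of a fresh level and all the ordinary levels which follow it before the next fresh one. A fresh level $j\ge1$ satisfies
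\begin{equation}\label{eq:fresh}
8\omega_j\le g_j/s_j\le256\,\omega_j,
\end{equation}
because $s_j/g_j=1/y_j+1/(256\omega_j)$. It follows that $y_{j+1}\ge16$ for every fresh $j$, including $j=0$. If $k$ is ordinary, then $s_k\le2s_{k-1}$ and so $y_{k+1}\ge8y_k$.

Put $\Delta_j=0$ for fresh $j$. For ordinary $k$ put
\[
\Delta_k=y_k/2,\quad r_k=\lceil16\omega_k/y_k\rceil,\quad n_k=r_kg_k,\quad w_k=n_k^{-1}e^{-(r_k-1/2)y_k}.
\]
Then $2\le r_k\le32\omega_k/y_k$, and
\begin{equation}\label{eq:ord}
2\Delta_{k-1}+3\le\frac{y_k}4,\qquad
2n_k\Big(\frac1{s_{k-1}}-\frac1{s_k}\Big)\le\frac{2r_ky_k^2}{256\,\omega_k}\le\frac{y_k}4.
\end{equation}

\subsection*{The process of one group}
Fix a group, with fresh level $j$. We tile intervals by unit tiles and by $k$-tiles, where $k$ is an ordinary level of the group. A $k$-tile has length $n_k$ and consists of $r_k$ blocks of length $g_k$.

For a binary word $v$, let $P(v)$ be the sum over all tilings of $v$ of the product of the weights of the tiles. The empty word has $P=1$. A unit tile has weight $e^{-1/s_j}$ if it carries $0$, and $1-e^{-1/s_j}$ if it carries $1$. A $k$-tile carrying the word $t$ has weight $\nu_k(t)$, where $\nu_k$ is the signed measure
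\[
\nu_k=w_k\,(\mathbf 1_{0^{g_k}}-\sigma_k)^{\otimes r_k}.
\]
Here $\mathbf 1_{0^{g_k}}$ is the unit mass at the zero block, and $\sigma_k$ is $P$ on words of length $g_k$, conditioned on the word being nonzero. Since $g_k<n_k$, this is a definition by induction on the length. Lemma~\ref{lem:positive} shows that it makes sense.

Let $z(m)$ be the sum over tilings of $m$ sites with the positive weights $e^{-1/s_j}$ and $w_k$. This is the value of $P(0^m)$, and it does not depend on the $\sigma_k$.

\begin{lemma}\label{lem:z}
For every level $k$ of the group and every $m\ge0$, we have $z(m)\ge\exp(-m/s_k-\Delta_k)$.
\end{lemma}

\begin{proof}
We prove the bound for the sum $z_k(m)$ over tilings using only levels up to $k$. It is an equality for $k=j$. For $k>j$, consider the tilings of $2n_k$ sites with exactly one $k$-tile. By induction and \eqref{eq:ord},
\[
z_k(2n_k)\ge n_kw_ke^{-n_k/s_{k-1}-2\Delta_{k-1}}\ge e^{-2n_k/s_{k-1}+y_k/4}\ge e^{-2n_k/s_k}.
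\]
Write $m=2n_kl+m'$ with $0\le m'<2n_k$. Using \eqref{eq:ord} again,
\[
z_k(m)\ge z_k(2n_k)^lz_{k-1}(m')\ge e^{-m/s_k-y_k/4-\Delta_{k-1}}\ge e^{-m/s_k-\Delta_k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:positive}
The function $P$ is well defined and is a probability on the words of each length. For all words $v,v'$ we have $P(vv')\ge\frac12P(v)P(v')$.
\end{lemma}

\begin{proof}
The assertions are clear for total length at most one. Assume them for total lengths less than $N$, where $N\ge2$. If $n_k\le N$, summing over the words whose prefix of length $g_j$ is nonzero gives
\[
1-P(0^{g_k})\ge\tfrac12(1-e^{-g_j/s_j})\ge\tfrac14.
\]
So $\sigma_k$ is defined and $\sigma_k\le4P$. Thus $P$ is defined on words of length $N$. Its total mass is one, because each $\nu_k$ has total mass zero.

For a word $u$ of length between $2$ and $N$, let $P^*(u)$ be the maximum of $P(v)P(v')$ over the factorizations $u=vv'$ into nonempty words. By the induction hypothesis, every factorization into $l\ge2$ nonempty words satisfies
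\begin{equation}\label{eq:pieces}
P(u_1)\cdots P(u_l)\le2^{l-2}P^*(u_1\cdots u_l).
\end{equation}

Let $t$ be a word of length $n_k\le N$ with $b\ge1$ nonzero blocks $t_1,\ldots,t_b$. The rest of $t$ consists of $b+1$ runs of zeros, possibly empty, of total length $(r_k-b)g_k$. By Lemma~\ref{lem:z} at level $k-1$, the product of their $P$-values is at least $\exp(-(r_k-b)y_k-2b\Delta_{k-1})$. We also have $|\nu_k(t)|\le4^bw_k\prod_iP(t_i)$. Hence \eqref{eq:pieces} and \eqref{eq:ord} give
\begin{equation}\label{eq:neg}
n_k|\nu_k(t)|\le16^be^{y_k/2-b(y_k-2\Delta_{k-1})}P^*(t)\le e^{-y_k/4}P^*(t).
\end{equation}
This covers every $t$ with $\nu_k(t)<0$.

Now let $u=vv'$ have length $N$. Sorting the tilings according to the tile, if any, which crosses the cut, we get
\begin{equation}\label{eq:cut}
P(vv')=P(v)P(v')+\sum_k\sum P(v_-)\nu_k(t)P(v_+).
\end{equation}
The inner sum is over the factorizations $u=v_-tv_+$ in which $t$ has length $n_k$ and meets both $v$ and $v'$. It has fewer than $n_k$ terms. By \eqref{eq:neg} and \eqref{eq:pieces}, each term is at least $-4n_k^{-1}e^{-y_k/4}P^*(u)$. Choose the cut which realizes $P^*(u)$. Since $y_k\ge16\cdot8^{k-j-1}$, we obtain
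\[
P(u)\ge\Big(1-4\sum_ke^{-y_k/4}\Big)P^*(u)\ge\tfrac12P^*(u)\ge0.\qedhere
\]
\end{proof}

Write $P_I$ for the law $P$ placed on a finite interval $I$. For ordinary $k$,
\[
n_k\|\nu_k\|_1=2^{r_k}e^{-(r_k-1/2)y_k}\le e^{-r_ky_k/2}\le e^{-8\omega_k}.
\]
Let $R(d)$ be the sum of $e^{-8\omega_k}$ over the ordinary levels of the group with $g_k>d$. Take adjacent intervals $I$ and $I'$, and sum out the $d$ sites on each side of the cut between them. A crossing $k$-tile with $g_k\le d$ has a whole block among these sites, so its term in \eqref{eq:cut} vanishes. Consequently the marginals of $P_{I\cup I'}$ and $P_I\otimes P_{I'}$ on the remaining sites differ by at most $R(d)$ in $\ell^1$.

Since $R(d)\to0$, applying this at both ends of $I$ shows that the marginals of $P_I$ on a fixed window converge as $I\uparrow\ZZ$. The limit is a stationary process $Y$ with three properties.
\begin{itemize}
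\item Its law on an interval $I$ is within $2R(0)$ of $P_I$ in $\ell^1$, so the probabilities of an event differ by at most $R(0)$.
\item It vanishes on $m$ given consecutive sites with probability at least $z(m)/4$, by Lemma~\ref{lem:positive}.
\item Cutting in the middle of the gap gives $\alpha_Y(g)\le2R(\lfloor(g-1)/2\rfloor)$. This sum involves only the levels with $2g_k\ge g$.
\end{itemize}

The process of the group is $X^j_i=\max(Y_i,\ldots,Y_{i+g_j-1})$. For every level $k$ of the group we have $g_j/s_k\le256\omega_k$ and $\Delta_k\le8\omega_k$. So Lemma~\ref{lem:z} gives
\begin{equation}\label{eq:Xrun}
\PP(X^j_1=\cdots=X^j_m=0)\ge\exp(-m/s_k-300\,\omega_k).
\end{equation}
We claim that
\begin{equation}\label{eq:Xmix}
\alpha_{X^j}(g)\le4\sum e^{-4\omega_k},
\end{equation}
where the sum is over the levels $k\ge1$ of the group with $4g_k\ge g$. If $j=0$ or $g\ge2g_j$, this follows from $\alpha_{X^j}(g)\le\alpha_Y(g-g_j+1)$. Otherwise all levels of the group appear in the sum. Let $l=\lceil g_j/2\rceil$, and let $F$ be the event that $Y$ vanishes on $[1-l,0]$ or on $[1,l]$. By \eqref{eq:fresh}, $\PP(F)\le2(e^{-4\omega_j}+R(0))$. Outside $F$, every window of length $g_j$ containing the sites $0$ and $1$ contains a letter $1$. There $(X^j_i)_{i\le0}$ agrees with a function of $(Y_i)_{i\le0}$. By (F2), $\alpha_{X^j}(g)\le2R(0)+\PP(F)$, which proves the claim.

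\begin{proof}[Proof of Proposition~\ref{pro:runs}]
We need one more process. For $i\in\ZZ$ and $l\ge1$, select the interval $[i,i+l]$ an independent Poisson number of times, with mean $(a(l)-a(l+1))/(4l)$. Let $Z$ be $0$ on the selected intervals and $1$ elsewhere. The mean number of selected intervals meeting both $(-\infty,0]$ and $[g,\infty)$ is at most $a(g)/4$. By (F2), $\alpha_Z(g)\le a(g)/4$. The mean number containing $0$ is at most $1/4$. The mean number containing $[1,m]$ is at least $a(2m)/8$, so
\begin{equation}\label{eq:Zrun}
\PP(Z_1=\cdots=Z_m=0)\ge a(2m)/16.
\end{equation}

Take $Z$ and the processes $X^j$ of all groups to be independent, and let $\mu$ be the law of their pointwise minimum. Given $g$, let $k\ge1$ be the first level with $4g_k\ge g$. By (F3) and \eqref{eq:Xmix},
\[
\alpha(g)\le\tfrac14a(g)+8e^{-4\omega_k}\le\tfrac14a(g)+8e^{-3}a(4g_k)\le a(g).
\]
Moreover $0<\mu([0])\le\frac14+e^{-1}+\sum_{k\ge1}e^{-8\omega_k}<1$, so $\mu$ is nontrivial.

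Let $\Lambda=\log(1/\delta)$. By \eqref{eq:Zrun}, $\mu([0^m])\ge\delta/16$ for $m\le G(\delta)/2$. If $\Lambda<600$, then $L(\delta)\le1200\,G(\delta)$ and we are done. Otherwise choose $I\ge0$ with $2^I\le\Lambda/600<2^{I+1}$, and let $k\ge0$ be the last level with $\omega_k\le2^I$. By \eqref{eq:Xrun}, $\mu([0^m])\ge\delta$ for $m\le\Lambda s_k/2$.

It remains to compare these two ranges with $L(\delta)$. The terms of $L(\delta)$ with $\omega(g)>2^I$ add up to at most $1200\,G(\delta)$. To bound the others, note that at most $4G_i+3$ integers $g$ satisfy $\omega(g)\le2^i$, and that $G_i<16g_l$ for $i_l\le i<i_{l+1}$. Hence
\[
\sum_{g\colon\omega(g)\le2^I}\frac1{\omega(g)}\le\sum_{i=0}^I2^{1-i}(4G_i+3)\le12+256\sum_{l=0}^k\frac{g_l}{\omega_l}=O(s_k).
\]
Thus $L(\delta)=O(\max\{G(\delta),\Lambda s_k\})$ with an absolute constant, and the proposition follows.
\end{proof}

\end{document}
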